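\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\qns}{\ensuremath{\mathsf{Q}\text{-}\mathsf{NS}}}
\newcommand{\qsa}{\ensuremath{\mathsf{Q}\text{-}\mathsf{SA}}}
\newcommand{\qsos}{\ensuremath{\mathsf{Q}\text{-}\mathsf{SOS}}}
\newcommand{\equality}{\ensuremath{\mathsf{Equality}}}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\qsize}{qsize}
\DeclareMathOperator{\qdeg}{qdeg_\exists}
\DeclareMathOperator{\cost}{cost}

\title{A Short Proof that Equality is Hard\\ for Semi-Algebraic QBF Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

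\begin{document}
\maketitle

\begin{abstract}
\noindent Beyersdorff, Bonacina, Kasche, Mahajan and Spachmann proved that Sum-of-Squares refutations of the quantified Boolean formulas $\equality_n$ need existential Q-degree $n$ and Q-size $\exp(\Omega(n))$. We derive both bounds from one elementary lemma, without pseudo-expectations or a size-degree relation. The proof improves the size bound to $2^n$, which is optimal up to a factor of two.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Nullstellensatz, Sherali-Adams and Sum-of-Squares certify unsatisfiability by a single polynomial identity (see \cite{FKP19} for a survey). Beyersdorff, Bonacina, Kasche, Mahajan and Spachmann \cite{BBKMS25} extended them to quantified Boolean formulas (QBF) by allowing one further term $q_u(1-2u)$ for each universal variable $u$. The resulting systems are called \qns, \qsa\ and \qsos. The \emph{Q-size} of a refutation counts only the monomials of the multipliers $q_u$. A lower bound on it is therefore \emph{genuine} in the sense of \cite{BHP20,Che17}: it cannot be due to propositional hardness.

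The central lower bound of \cite{BBKMS25}, their Theorem~5.3, concerns the $\equality$ formulas of Beyersdorff, Blinkhorn and Hinde \cite{BBH19}. It states that \qsos\ refutations of $\equality_n$ have existential Q-degree at least $n$ and Q-size $\exp(\Omega(n))$. Its proof, the only one we are aware of, has two stages. First, a pseudo-expectation is built for each candidate refutation of low degree. Second, the degree bound is turned into a size bound by a size-degree relation \cite[Theorem~3.11]{BBKMS25}. That relation is proved by an induction on restrictions in the style of Ben-Sasson and Wigderson \cite{BW01}, and it relies in turn on a characterisation of refutations by a score game.

In this work we replace both stages by one observation. Delete the universal variables from the monomials of the $q_u$. Then \emph{the remaining monomials span the space of all functions on $\{0,1\}^n$} (Lemma~\ref{lem:span}). This space has dimension $2^n$, so there are at least $2^n$ monomials. One of them must correlate with parity, so it has degree at least $n$. This gives Theorem~\ref{thm:main}, whose proof uses only the definitions and the fact that a homogeneous linear system with more unknowns than equations has a nonzero solution.

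Several ingredients come from earlier work. The two properties of $\sum_u q_u(1-2u)$ from which we start, and the cancellation of low-degree monomials against parity, are already used in \cite{BBKMS25}. Playing sign agreement against orthogonality is standard for polynomial threshold functions \cite{MP87,ABFR94}, and it also underlies the bound on the number of points shattered by a linear space of functions \cite{Dud78}. Our contribution is the link between the two: summing $\sum_u q_u(1-2u)$ over a set $S$ of universal assignments yields a polynomial that is positive exactly on $S$.

We add two complements, neither of which is needed for the main proof. A telescoping sum shows that our bounds are nearly attained already in \qns\ (Proposition~\ref{prop:upper}). For arbitrary QBFs, we bound Q-size from below in terms of the \emph{cost} measure of \cite{BBH19} (Theorem~\ref{thm:cost}).

\paragraph{Structure of the paper.}
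Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:lower} contains the complete proof of the lower bound. Section~\ref{sec:upper} gives the upper bound and Section~\ref{sec:cost} the relation to cost. Section~\ref{sec:concl} closes with two questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{QBF preliminaries.}
A QBF $\mathcal Q.\phi$ consists of a quantifier prefix $\mathcal Q$ over Boolean variables $V$ and a CNF $\phi$, the \emph{matrix}. In the \emph{evaluation game} an existential and a universal player assign their variables in the order of $\mathcal Q$, and the universal player wins if $\phi$ is falsified. The QBF is false exactly when this player has a winning strategy.

\paragraph{Algebraic proof systems.}
Each $v\in V$ has a \emph{twin} variable $\overline v$, which counts as quantified together with $v$. Boolean assignments always give $\overline v$ the value $1-v$. The set $\enc(\phi)\subseteq\mathbb Q[V\cup\overline V]$ contains the monomial $\prod_{v\in P}\overline v\prod_{v\in N}v$ for each clause $\bigvee_{v\in P}v\lor\bigvee_{v\in N}\lnot v$ of $\phi$, and the polynomials $v^2-v$ and $v+\overline v-1$ for each variable $v$ of $\phi$. All of them vanish on the assignments that satisfy $\phi$.

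\begin{defi}[refutations, $\qsize$ and $\qdeg$ \cite{BBKMS25}]
A \qsos\ \emph{refutation} $\pi$ of $\mathcal Q.\phi$ is an identity
\begin{equation}
\label{eq:refutation}
\sum_{p\in\enc(\phi)}q_p\,p+\sum_{u\text{ universal}}q_u(1-2u)+q+1=0
\end{equation}
in $\mathbb Q[V\cup\overline V]$, where $q$ is a sum of squares and each $q_u$ contains only variables quantified before $u$. In \qsa\ the polynomial $q$ has non-negative coefficients instead, and in \qns\ it is $0$.

The \emph{Q-size} $\qsize(\pi)$ is the total number of monomials in the $q_u$. The \emph{existential Q-degree} $\qdeg(\pi)$ is the largest number of existential variables in one of these monomials.
\end{defi}

In all three systems $q$ is non-negative on Boolean assignments. Evaluating eq.~\eqref{eq:refutation} therefore shows that
\begin{equation}
\label{eq:negative}
h:=\sum_{u\text{ universal}}q_u(1-2u)\quad\text{is negative on every assignment satisfying }\phi.
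\end{equation}

\section{Lower bounds via linear algebra}
\label{sec:lower}

For $n\ge1$, the formula $\equality_n$ \cite{BBH19} is
\[
\exists x_1\cdots x_n\,\forall u_1\cdots u_n\,\exists t_1\cdots t_n.\ \bigwedge_{i=1}^n\bigl(t_i\rightarrow(x_i\nleftrightarrow u_i)\bigr)\land\bigvee_{i=1}^n t_i\ ,
\]
with each implication written as two clauses.

\begin{thm}
\label{thm:main}
If $\pi$ is a \qsos, \qsa\ or \qns\ refutation of $\equality_n$, then $\qsize(\pi)\ge2^n$ and $\qdeg(\pi)\ge n$.
\end{thm}

Fix such a $\pi$. The polynomial $h$ of eq.~\eqref{eq:negative} does not involve the variables $t_i$, as they are quantified last. For $\alpha,\beta\in\{0,1\}^n$, let $h(\alpha,\beta)$ be its value at $x=\alpha$, $u=\beta$. Then
\begin{align}
\sum_{\beta\in\{0,1\}^n}h(\alpha,\beta)&=0\qquad\text{for all }\alpha,\label{eq:rows}\\
h(\alpha,\beta)&<0\qquad\text{for all }\alpha\ne\beta.\label{eq:offdiag}
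\end{align}
Eq.~\eqref{eq:rows} holds because flipping $u_i$ negates $q_{u_i}(1-2u_i)$. Eq.~\eqref{eq:offdiag} follows from eq.~\eqref{eq:negative}, because for $\alpha\ne\beta$ setting $t=\alpha\oplus\beta$ satisfies the matrix.

Take each monomial of each $q_{u_i}$ and delete its coefficient and its universal variables. Let $M$ be the set of monomials so obtained. Every $m\in M$ is a $0/1$-valued function of $\alpha$, and for each fixed $\beta$ the function $h(\cdot,\beta)$ is a linear combination of $M$. The next lemma says that $M$ spans all functions on the cube.

\begin{lem}
\label{lem:span}
If $w\colon\{0,1\}^n\to\mathbb Q$ satisfies $\sum_\alpha w(\alpha)m(\alpha)=0$ for all $m\in M$, then $w=0$.
\end{lem}

\begin{proof}
Suppose $w\ne0$. Replacing $w$ by $-w$ if necessary, the set $S=\{\alpha: w(\alpha)>0\}$ is non-empty. It is not the whole cube: otherwise every $m\in M$, being non-negative, would vanish on the cube, and then so would $h$, contrary to eq.~\eqref{eq:offdiag}. By eq.~\eqref{eq:rows} we can write
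\[
f(\alpha):=\sum_{\beta\in S}h(\alpha,\beta)=-\sum_{\beta\notin S}h(\alpha,\beta)\ ,
\]
and both sums are non-empty. By eq.~\eqref{eq:offdiag}, the first expression shows that $f<0$ outside $S$, and the second shows that $f>0$ on $S$. Hence $\sum_\alpha w(\alpha)f(\alpha)>0$. But $f$ is a linear combination of $M$, so this sum is $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:span} exhibits $|M|$ homogeneous linear equations in the $2^n$ unknowns $w(\alpha)$ that have only the zero solution. Thus $\qsize(\pi)\ge|M|\ge2^n$.

Applied to $w(\alpha)=(-1)^{\alpha_1+\dots+\alpha_n}$, the lemma gives an $m\in M$ with $\sum_\alpha w(\alpha)m(\alpha)\ne0$. This $m$ contains $x_i$ or $\overline x_i$ for every $i$, since otherwise flipping $\alpha_i$ would cancel the terms of the sum in pairs. Thus $\qdeg(\pi)\ge n$.
\end{proof}

\begin{rem}[relation to strategy extraction]
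The strategy extraction of \cite[Section~4]{BBKMS25} represents each $u_i$ by a threshold function. On $\equality_n$ this yields no useful lower bound, because the winning strategy $u_i=x_i$ is trivial to compute. The proof above instead extracts a threshold representation $f$ of \emph{every} non-constant Boolean function of $x$, always over the same set $M$ of monomials.
\end{rem}

\section{Upper bounds via a telescoping sum}
\label{sec:upper}

The degree bound of Theorem~\ref{thm:main} is exact, and the size bound is off by less than a factor of two. The construction follows the doubling in the direct completeness proof for \qns\ in \cite{BBKMS25}.

\begin{prop}
\label{prop:upper}
$\equality_n$ has a \qns\ refutation $\pi$ with $\qsize(\pi)=2^{n+1}-2$ and $\qdeg(\pi)=n$. It is also a \qsa\ and a \qsos\ refutation.
\end{prop}

\begin{proof}
Put $E_0=1$, and for $1\le i\le n$ put
\[
E_i=\prod_{j\le i}(x_ju_j+\overline x_j\overline u_j)\qquad\text{and}\qquad q_{u_i}=2^{i-1}(\overline x_i-x_i)E_{i-1}\ .
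\]
The polynomial $q_{u_i}$ contains only variables quantified before $u_i$. It has $2^i$ monomials, each with $i$ existential variables, which gives the stated measures.

On Boolean assignments, $(\overline x_i-x_i)(1-2u_i)$ is $1$ if $x_i=u_i$ and $-1$ otherwise. Hence $q_{u_i}(1-2u_i)$ agrees with $2^iE_i-2^{i-1}E_{i-1}$, and $h+1$ agrees with $2^nE_n$. An assignment satisfying the matrix $\phi$ has $x\ne u$, so $h+1$ vanishes on it.

It follows in the usual way that $h+1$ lies in the ideal generated by $\enc(\phi)$. Indeed, for a total assignment $\gamma$ let $\chi_\gamma$ be the product of the variables and twins that $\gamma$ sets to $1$. Modulo the polynomials $v^2-v$ and $v+\overline v-1$, we have $h+1\equiv\sum_\gamma(h(\gamma)+1)\chi_\gamma$. Only assignments $\gamma$ falsifying some clause contribute, and then $\chi_\gamma$ is a multiple of the monomial of that clause. So there are polynomials $q_p$ for which eq.~\eqref{eq:refutation} holds with $q=0$.
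\end{proof}

\section{From cost to Q-size}
\label{sec:cost}

A dimension argument also applies to arbitrary QBFs. A \emph{universal block} is a maximal run of consecutive universal variables in the prefix.

\begin{defi}[cost \cite{BBH19}]
For a false QBF $\Phi$, $\cost(\Phi)$ is the least $c\ge1$ such that some universal winning strategy uses at most $c$ different assignments on each universal block.
\end{defi}

In \cite{BBH19}, cost is shown to give size lower bounds for the QBF versions of Resolution, Cutting Planes and Polynomial Calculus, in the last case also by linear algebra. That framework covers only line-based systems. For the static systems we use Carath\'eodory's theorem \cite{Car11}: a point in the convex hull of a set $A\subseteq\mathbb R^s$ is a convex combination of at most $s+1$ points of $A$.

\begin{thm}
\label{thm:cost}
If $\pi$ is a \qsos, \qsa\ or \qns\ refutation of $\Phi$, then $\qsize(\pi)\ge\cost(\Phi)-1$.
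\end{thm}

\begin{proof}
Fix a universal block $U$. Let $h_U=\sum_{u\in U}q_u(1-2u)$, and let $s\le\qsize(\pi)$ be the total number of monomials in the $q_u$ with $u\in U$. Splitting each monomial at the start of the block gives
\[
h_U(\gamma,\beta)=\sum_{k=1}^s a_k(\gamma)\,b_k(\beta)\ ,
\]
where $\gamma$ assigns the variables before $U$ and $\beta$ assigns $U$. Here each $b_k$ is $1-2u$, for some $u\in U$, times a monomial that does not depend on $u$. Hence the points $b(\beta)=(b_1(\beta),\dots,b_s(\beta))$ sum to $0$.

By Carath\'eodory's theorem, $0$ is a convex combination of the points $b(\beta)$ with $\beta$ in some set $R_U$ of at most $s+1$ assignments. For every $\gamma$, the same convex combination of the values $h_U(\gamma,\beta)$ is $0$. So some $\beta\in R_U$ has $h_U(\gamma,\beta)\ge0$.

Let the universal player choose such a $\beta$ on every block. Each play then ends with $h=\sum_Uh_U\ge0$, so it falsifies the matrix by eq.~\eqref{eq:negative}. This winning strategy uses at most $\qsize(\pi)+1$ assignments on each block.
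\end{proof}

Consequently the cost lower bounds of \cite{BBH19}, including those for random QBFs, carry over to Q-size in \qsos. For $\equality_n$ the only winning strategy is $u=x$, so the cost is $2^n$ and we obtain a second, independent proof of an exponential lower bound.

\section{Conclusion}
\label{sec:concl}

The hardness of $\equality_n$ for \qsos\ comes down to two facts about the matrix $(h(\alpha,\beta))_{\alpha,\beta}$: its rows sum to zero and its off-diagonal entries are negative. They give the size bound and the degree bound at once.

Two questions remain. The minimum Q-size of a refutation of $\equality_n$ lies between $2^n$ and $2^{n+1}-2$. What is its exact value, and is it the same in \qns\ and \qsos? Also, Theorem~\ref{thm:cost} treats each block separately and says nothing when all blocks are small. Is there a dimension argument that combines many small blocks?

\end{document}
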